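\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathcal E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\title{Explicit Dirichlet polynomials with small supremum, and the weak Sidon constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper studies how much cancellation a Dirichlet polynomial with coefficients $0,\pm1$ can have, and how to obtain it by an explicit rule. We begin with the notation. For $f(s)=\sum_{n\le N}a_nn^{-s}$, put
$$\|f\|_\infty=\sup_{t\in\mathbf R}|f(it)|,\quad \|f\|_W=\sum|a_n|,\quad \|f\|_*=\sup_{x>0}\,x\,\#\{n:|a_n|\ge x\}.$$
Three constants are attached to the length $N$:
$$\begin{array}{lll}
S(N)&=&\sup\|f\|_W/\|f\|_\infty,\ \text{the Sidon constant},\\
S^*(N)&=&\sup\|f\|_*/\|f\|_\infty,\ \text{the weak Sidon constant},\\
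U(N)&=&\sup\|f\|_W/\|f\|_\infty\ \text{over the $f$ with all $|a_n|\in\{0,1\}$}.
\end{array}$$
They satisfy $U(N)\le S^*(N)\le S(N)\le(1+\log N)S^*(N)$.

Let $P^+(n)$ be the largest prime factor of $n$, and $\Omega(n)$ the number of its prime factors, with multiplicity. Let $\Psi(x,y)$ count the $n\le x$ with $P^+(n)\le y$. We write $\log_2=\log\log$, $\log_3=\log\log\log$, and
$$M=\max_{2\le y\le N}\frac{\Psi(N,y)}{\pi(y)},\qquad \lambda=\sqrt{\log N\log_2N},\qquad \kappa=\frac{\log_2N}{\log_3N}.$$
Then $\sqrt M=\sqrt N\exp(-(1/\sqrt2+o(1))\lambda)$; the exact order of $M$ is given in Lemma 2.1. Throughout, $N$ is large. The constants $c,C>0$ and those implied by $O$, $\ll$, $\asymp$ are absolute, unless a subscript says otherwise.

Following Bohr, we identify $f$ with the polynomial $\sum a_nz^n$ on a torus, where $z^n=\prod z_p^{\nu_p}$ for $n=\prod p^{\nu_p}$. This preserves $\|f\|_\infty$. The norms $\|\cdot\|_r$ refer to Haar measure, and $\E$ is expectation.

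Maurizi and Queff\'elec \cite{MQ} built explicit polynomials, with squarefree spectrum and $|a_n|\in\{0,1\}$, such that
$$\|f\|_W/\|f\|_\infty\ge\sqrt N\exp(-(1+o(1))\lambda).\eqno(1.1)$$
Random signs do much better. Three questions arise, the first of which is raised in \cite{MQ}.

\smallskip\noindent{\bf Question 1:} Can a deterministic device go beyond (1.1), in particular with squarefree integers?

\smallskip\noindent{\bf Question 2:} What is the limit of all constructions with $|a_n|\in\{0,1\}$, explicit or not?

\smallskip\noindent{\bf Question 3:} What is the size of $S^*(N)$?

\smallskip
We shall give explicit polynomials, with coefficients $0,\pm1$ and squarefree spectrum, such that
$$\|f\|_W/\|f\|_\infty\ge c\sqrt M.\eqno(1.2)$$
This exceeds even the published probabilistic bound. We shall also prove that
$$\sqrt M\,e^{c\kappa}\le S^*(N)\le\sqrt M\,e^{C\kappa}.\eqno(1.3)$$
Hence $U(N)=\sqrt M(\log N)^{o(1)}$, and the explicit polynomials are optimal in their class up to a factor $(\log N)^{o(1)}$.

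Section 2 reviews earlier work and collects the tools. Section 3 describes the device and proves (1.2) (Theorem 3.1). Section 4 proves the two halves of (1.3) (Theorems 4.1 and 4.2).

\section{Earlier estimates and some tools}

The work of Queff\'elec \cite{Q}, Konyagin and Queff\'elec \cite{KQ}, de la Bret\`eche \cite{Br}, and Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{DF} led to the following result.

\begin{theo}
$S(N)=\sqrt N\exp(-(1/\sqrt2+o(1))\lambda)$.
\end{theo}

The lower bound comes from random signs on the integers with $P^+(n)\le y$. In our notation, that argument gives
$$U(N)\gg\sqrt{M/\log_2N}.$$
Brevig \cite{Bv} showed that the $o(1)$ is $O(1/\kappa)$, which leaves a factor $\exp(O(\lambda/\kappa))$ between the two bounds. We know of no better published bounds for $U$, $S^*$ or $S$. For homogeneous polynomials on the polydisc, Pellegrino and Teixeira \cite{PT} have recently found the Sidon constant up to a power of the degree $m$, when there are at least $m^2$ variables.

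We use three facts on analytic polynomials in several variables.

\smallskip
1) The Bohnenblust--Hille inequality in the form of \cite{DF}: if $h=\sum c_nz^n$ is homogeneous of degree $j$ and $r=2j/(j+1)$, then
$$\Big(\sum|c_n|^r\Big)^{1/r}\le C^j\|h\|_\infty.\eqno(2.1)$$

2) Weissler's inequality \cite{We,Ba}:
$$\|h(\sqrt{r/q}\,z)\|_q\le\|h\|_r\qquad(1\le r\le q<\infty).\eqno(2.2)$$
With the inequalities of Minkowski and H\"older, it shows that a polynomial of degree at most $d$ with values in a Hilbert space satisfies
$$\|h\|_4\le2^{d/2}\|h\|_2,\qquad\|h\|_2\le2^d\|h\|_1.\eqno(2.3)$$

3) Bernstein's inequality: if $\deg h\le d$ and each variable turns through an angle at most $\delta$, then $h$ changes by at most $d\delta\|h\|_\infty$. So in $n$ variables $|h|$ reaches $\frac12\|h\|_\infty$ on a fixed net of at most $(Cd)^n$ points.

\smallskip
We turn to arithmetic. For $v>1$, let $\xi(v)$ be the positive root of $e^\xi=1+v\xi$. Then $\xi'(v)\asymp1/v$, and $\xi(v)\sim\log v$ as $v\to\infty$. Hildebrand's theorem \cite{Hi} and de Bruijn's estimate for the Dickman function (see \cite[Ch.~III.5]{Te}) give, for large $x$ and $\exp((\log_2x)^2)\le y\le x$,
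$$\Psi(x,y)\asymp\frac x{\sqrt v}\exp\Big(-\int_1^v\xi\Big),\qquad v=\frac{\log x}{\log y}.\eqno(2.4)$$
By the prime number theorem with its classical remainder,
$$\pi(x+\delta x)-\pi(x)\asymp\delta x/\log x\qquad((\log x)^{-3}\le\delta\le1,\ x\text{ large}).\eqno(2.5)$$
Define $u$ and $L$, for the rest of the paper, by
$$u^2\xi(u)=\log N,\qquad L=u\xi(u).$$
Thus $L\sim u\log u\sim\lambda/\sqrt2$ and $\log u/\log_2u\asymp\kappa$. Put
$$\Psi_\sigma=\Psi(N,e^\sigma),\qquad\alpha_\sigma=1-\xi(\sigma^{-1}\log N)/\sigma,$$
so that $\alpha_L=1-1/u$. The next lemma is standard; compare \cite{BT}.

\begin{lem}
Let $L/4\le\sigma\le\sigma'\le4L$ and $\alpha=\alpha_\sigma$.

a) $\Psi(N/d,e^\sigma)\ll\Psi_\sigma d^{-\alpha}$ for real $d\ge1$. The reverse estimate holds if $\log d\le\sqrt u\,L$.

b) $\Psi_\sigma=Ne^{-(1+o(1))L^2/\sigma}$, and $e^{(\sigma'-\sigma)/20}\ll\Psi_{\sigma'}/\Psi_\sigma\ll e^{20(\sigma'-\sigma)}$.

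c) $M\asymp NLu^{-1/2}\exp(-L-\int_1^u\xi)=Ne^{-(2+o(1))L}$. If $|\sigma-L|\le\sqrt L$, then $\Psi_\sigma/\pi(e^\sigma)\asymp M$.

d) $1-\alpha\sim L/(\sigma u)$ and $e^{\alpha\sigma}\asymp\pi(e^\sigma)$. For $t\ge1$,
$$\sum_{e^t<p\le e^{t+1}}p^{-\alpha}\asymp e^{(1-\alpha)t}/t.$$
\end{lem}

\noindent{\bf Proof:} Let $v=\sigma^{-1}\log N$ and $d=e^{\sigma h}$. If $h\le v-1$, then (2.4) gives
$$\frac{\Psi(N/d,e^\sigma)}{\Psi_\sigma d^{-\alpha}}\asymp\sqrt{\frac v{v-h}}\exp\Big(-\int_{v-h}^v(\xi(v)-\xi(t))\,dt\Big).$$
The integral is $\gg h^2/v$, and it is $\ll h^2/v$ when $h\le v/2$. For $h>v-1$, use $\Psi(N/d,e^\sigma)\le N/d$ and the decrease of $d^{\alpha-1}$. This proves a).

Next, $\Psi_\sigma\asymp Nu^{-1/2}e^{\phi(\sigma)}$ with $\phi(\sigma)=-\int_1^v\xi$. We have $\phi'(\sigma)=v\xi(v)/\sigma\sim L^2/\sigma^2$, $\phi'(L)=1$ and $-\phi''\asymp1/L$. This gives b). It also gives c), since $\Psi(N,y)/\pi(y)\le Ne^{-(4+o(1))L}$ when $\log y\notin[L/4,4L]$. Finally, d) follows from $e^{(1-\alpha)\sigma}=1+v\xi(v)\asymp\sigma$ and the prime number theorem.\fin

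\section{A Rudin--Shapiro device with branching}

The device of \cite{MQ} alternates Walsh matrices with multiplications by new variables. Its spectrum is a product of sets of primes, which is a very thin part of the smooth integers. We need a union of many such products. The point will be to handle a union at an additive cost.

Let $A$ be a finite set of positive integers. A {\it system on $A$} is a tuple $X=(P_1,\dots,P_Q)$ of polynomials with coefficients $0,\pm1$, whose spectra are disjoint and have union $A$. Zero polynomials are allowed. Put $|X|^2=\sum|P_i|^2$. As for the complementary sequences of Golay and of Tseng and Liu \cite{TL}, we call $X$ {\it complementary} if $|X|^2=|A|$ everywhere on the torus. In that case $f=\sum P_i$ satisfies $\|f\|_\infty\le\sqrt{Q|A|}$, so that
$$\|f\|_W/\|f\|_\infty\ge\sqrt{|A|/Q}.\eqno(3.1)$$
Let $Q(A)$ be the least length of a complementary system on $A$. Each upper bound for $Q(A)$ below comes with an explicit system.

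A {\it $(k,q)$-box} is a product set $C_1\cdots C_k$, where the $C_i$ are disjoint sets of $q$ primes. For $k=0$ it is $\{1\}$.

\begin{lem}
a) $Q(A)\le|A|$, and $Q(A\cup A')\le Q(A)+Q(A')$ for disjoint $A,A'$.

b) Let $T$ and $q$ be powers of $2$. Let $F$ be a disjoint union of $T$ $(k,q)$-boxes, whose primes divide no element of $A$. Then
$$Q(F\cdot A)\le Q(A)+T(1+kq).$$
\end{lem}

\noindent{\bf Proof:} For a), list the monomials, and concatenate systems.

For b), we define two operations on a system $X$ on $A$ of length $Q$.

{\it Splitting in $T$.} Append zeros to make the length a multiple of $T$. Cut the tuple into groups of $T$ entries, and apply Sylvester's Hadamard matrix of order $T$ to each group. Let $X^{(\tau)}$ consist of the $\tau$-th outputs of all the groups. Each $X^{(\tau)}$ is a system on $A$ of length $\lceil Q/T\rceil$, and $\sum_\tau|X^{(\tau)}|^2=T|X|^2$.

{\it Multiplying by a set $C$ of $q$ new primes.} Split $X$ in $q$, multiply the $q$ resulting tuples by the $q$ variables $z_p$, $p\in C$, and concatenate. We get a system on $C\cdot A$. The length grows by less than $q$, and $|X|^2$ is multiplied by $q$.

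Now take a complementary system $X$ on $A$ and split it in $T$. Multiply $X^{(\tau)}$ successively by the $k$ factors of the $\tau$-th box, and concatenate over $\tau$. The result is a system on $F\cdot A$ of length at most $T(\lceil Q/T\rceil+kq)$. Its squared norm is $q^kT|A|=|F\cdot A|$.\fin

\begin{theo}
There are explicit Dirichlet polynomials $f$ of length at most $N$, with coefficients $0,\pm1$ and squarefree spectrum, such that
$$\|f\|_W\ge c\sqrt M\,\|f\|_\infty.$$
\end{theo}

\noindent{\bf Proof (Deterministic):} Let $y=e^L$, $\alpha=\alpha_L$ and $y_i=\exp(L-i^{3/2})$. Let $r$ be the last index with $y_r\ge e^u$. Then $r\le L^{2/3}$ and $y_r\le e^{2u}$. For $1\le i\le r$, let $I_i$ be the set of primes in $(y_i,y_{i-1}]$. The convex function $e^{t/u}/t$ is $O(1)$ at $t=1$ and $t=L$, hence in between. So Lemma 2.1 d) gives $\sum_{p\in I_i}p^{-\alpha}\ll\sqrt i$.

{\it The spectrum.} Fix a large constant $B$. Let $q_i$ be the largest power of $2$ not exceeding $\pi(y_i)/(Bi)^3$. Cut $I_i$ into {\it cells} of $q_i$ consecutive primes, discarding fewer than $q_i$ primes. By (2.5), $\log p$ varies by $O((Bi)^{-3})$ in a cell. The sum of $p^{-\alpha}$ over a cell, or over the discarded primes, is at most $q_iy_i^{-\alpha}\ll(Bi)^{-3}$.

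Consider the boxes made of $k\le B\sqrt i$ distinct cells of $I_i$. There are $O_B(i^3e^{2\sqrt i})$ cells, hence $e^{O_B(i)}$ boxes. The {\it height} $h$ of a box is the logarithm of its largest element, rounded up to a multiple of $i^{-2}$. For large $B$, every element $n$ of the box satisfies
$$h-2i^{-2}\le\log n\le h.\eqno(3.2)$$
Sort the boxes by the pair $(k,h)$; for each $k$ there are $O_B(i^3)$ heights. Cut each class, in lexicographic order, according to the binary expansion of its cardinality. This gives $K_i\ll_Bi^5$ {\it families} of level $i$. Each family $F$, viewed as the union of its boxes, has the form required in Lemma 3.1 b), and has a height $h(F)$.

Let $A$ be the disjoint union of the sets $F_1\cdots F_r\cdot\{b\}$, where $F_i$ is a family of level $i$, the integer $b\le\sqrt y$ is squarefree, $P^+(b)\le y_r$, and
$$h(F_1)+\dots+h(F_r)+\log b\le\log N.\eqno(3.3)$$
The elements of $A$ are squarefree and at most $N$.

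{\it The length.} Given $F_1,\dots,F_i$, let $A(F_1,\dots,F_i)$ be the union of the sets $F_{i+1}\cdots F_r\cdot\{b\}$ allowed by (3.3). Then $A(F_1,\dots,F_{i-1})$ is the disjoint union over $F_i$ of the sets $F_i\cdot A(F_1,\dots,F_i)$. Applying Lemma 3.1 for $i=r,r-1,\dots,1$, we get
$$Q(A)\le K_1\cdots K_r\sqrt y+\sum_{i\le r}K_1\cdots K_i\,e^{O_B(i)}q_i.$$
Here $K_1\cdots K_i\le e^{O_B(i\log2i)}$, while $q_i\le\pi(y_i)\ll\pi(y)\exp(-i^{3/2}/2)$. Therefore $Q(A)\ll_B\pi(y)$.

{\it The size.} By Lemma 2.1 a), there are $\gg\Psi_L$ integers $n\le Ne^{-4}$ with $P^+(n)\le y$. If $d_0$ is a large constant, at most half of them have a square factor $d^2$ with $d>d_0$. Removing the largest square factor from the others, we find at least $c_0\Psi_L$ squarefree ones, where $c_0>0$ does not depend on $B$.

By (3.2), and since $\sum2i^{-2}<4$, such a squarefree $n$ lies in $A$ except in the following cases.
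\begin{enumerate}
\item It has a discarded prime factor, or two prime factors in one cell. By Lemma 2.1 a), this concerns $\ll\Psi_L\sum_i\sqrt i\,(Bi)^{-3}$ integers.
\item It has more than $B\sqrt i$ prime factors in some $I_i$. Since $k!\ge(k/e)^k$, this concerns $\ll\Psi_L\sum_i(C/B)^{B\sqrt i}$ integers.
\item The product $b$ of its prime factors up to $y_r$ exceeds $\sqrt y$. The sum of $\log b$ over all our $n$ is $\ll\Psi_L\sum_{p\le e^{2u}}p^{-\alpha}\log p\ll u\Psi_L$. So this concerns $\ll\Psi_Lu/L=o(\Psi_L)$ integers.
\end{enumerate}
For a suitable absolute $B$ we get $|A|\ge c_0\Psi_L/2$. We conclude by (3.1) and Lemma 2.1 c).\fin

\section{Optimality, and the weak Sidon constant}

For the upper bound we separate large primes from small ones, as in \cite{KQ}. We then combine (2.1) with (2.2) for an exponent close to $2$, as in \cite{BPS}. The difficulty is that (2.2) loses a factor exponential in the degree. The next two lemmas replace the degree by a parameter $K$ which depends on the supremum.

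The idea behind the first lemma is that each nearly Gaussian factor of a polynomial forces a large increase of its supremum. Such factors appear in the regularity lemma of De and Servedio \cite{DS}. The control of entropy along a martingale is in the spirit of Eldan \cite{El}. No result of those papers is used.

In both lemmas, polynomials take values in a finite-dimensional Hilbert space with norm $|\cdot|$, the numbers $d,K$ are positive integers, and $0<\tau\le e^{-60d}$. Multi-affine means of degree at most one in each variable.

\begin{lem}
Let $g$ be multi-affine of degree at most $d$, with $\|g\|_2=1$, $\|g\|_\infty\le\tau^{-K}$ and $\|\partial_jg\|_2^2\le\tau$ for all $j$. Then
$$\E\,|g|^2\log(1+|g|^2)\ll K.$$
\end{lem}

\noindent{\bf Proof:} By (2.3), and since $\sum\|\partial_jg\|_2^2\le d$,
$$\|g\|_4^4\le4^d,\qquad\sum_j\|\partial_jg\|_4^4\le4^dd\tau.\eqno(4.1)$$

{\it Step 1: a martingale.} Distribute the variables at random among $m=20^d$ blocks $B_1,\dots,B_m$. Let $\Gamma$ be the part of the Fourier expansion of $|g|^2$ whose frequencies involve at least two variables of some block. Let $g_i'$ be the part of $g$ of degree at least $2$ in $B_i$. The mean of $\|\Gamma\|_2^2+d\sum\|g'_i\|_2^2$ is at most $(2d^24^d+d^3)/m\le1$. We fix a partition for which this quantity is at most $1$.

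Let $G_i$ be the polynomial obtained from $g$ by giving independent uniform values to the variables of $B_1,\dots,B_i$. Its norms and scalar products are taken in the remaining variables. Then $V_i=\|G_i\|_2^2$ is a martingale from $V_0=1$ to $V_m=|g|^2$. The function $\Phi(x)=(1+x)\log(1+x)$ satisfies
$$\Phi(x')\le\Phi(x)+\Phi'(x)(x'-x)+(x'-x)^2/(1+x).$$
It is therefore enough to show that $\sum_i\E\,[(V_i-V_{i-1})^2/(1+V_{i-1})]\ll K$.

Fix $i$. Expand any polynomial $H$ according to its degree in $B_i$:
$$H=H^0+\sum_{j\in B_i}z_jH^j+H',$$
where $H^0,H^j$ do not involve $B_i$ and $H'$ contains the degrees at least $2$. With $G=G_{i-1}$, we have
$$V_i-V_{i-1}=2\Re\sum_{j\in B_i}\big(\langle G^j,G^0\rangle+\langle\partial_jG',G\rangle\big)z_j+\Gamma_i,$$
where the $\Gamma_i$ are disjoint parts of the expansion of $\Gamma$. Moreover,
$$\sum_j|\langle\partial_jG',G\rangle|^2\le d\|G'\|_2^2V_{i-1},\qquad\E\|G'\|_2^2=\|g_i'\|_2^2.$$
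Put $w_j=\langle G^j,G^0\rangle/\|G^0\|_2$, or $w_j=0$ if $G^0=0$. By the choice of the partition, it remains to prove that $\sum_j\E|w_j|^2\ll K$, the sum being over all variables.

{\it Step 2: projections.} We have $\E|w_j|^4\le\E\|G^j\|_2^4\le\|\partial_jg\|_4^4$. So by (4.1), the values $|w_j|>\tau^{1/3}$ contribute at most $4^dd\tau^{1/3}\le1$. Let $w'$ be the vector $(w_j)_{j\in B_i}$ with these values replaced by $0$. Put $a=w'/|w'|$ if $|w'|^2\ge1/m$, and $a=0$ otherwise. Then $|a_j|\le\delta:=\tau^{1/3}\sqrt m$, and $m\delta\le\tau^{1/4}$. Define
$$\Pi_iH=\Big(\sum_{j\in B_i}a_jz_j\Big)\sum_{j\in B_i}\bar a_jH^j.$$
This is an orthogonal projection, determined by the values given to the earlier blocks, and $|w'|^2\le1/m+\|\Pi_iG_{i-1}\|_2^2$. So we have to prove
$$\sum_i\E\|\Pi_iG_{i-1}\|_2^2\ll K.\eqno(4.2)$$
Taking a homogeneous part does not increase the supremum. Hence
$$\Big\|\sum\bar a_jH^j\Big\|_\infty\le\delta\|H\|_\infty.\eqno(4.3)$$

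{\it Step 3: counting the projections.} Put $R_{0,i}=G_i$, and $R_{k,0}=0$ for $k\ge1$. For $k,i\ge1$, let $R_{k,i}$ be obtained from
$$(1-\Pi_i)R_{k,i-1}+\Pi_iR_{k-1,i-1}$$
by giving the variables of $B_i$ their values. Let $\rho_{k,i}=(\E\|R_{k,i}\|_\infty^2)^{1/2}$. The conditional mean of $|\sum a_jz_j|^2$ is at most $1$, so (4.3) gives
$$\rho_{k,i}\le(1+\delta)\rho_{k,i-1}+\delta\rho_{k-1,i-1}.$$
By induction, $\rho_{k,i}\le(1+\delta)^i(i\delta)^k\|g\|_\infty$. For $n=4K+4$ this yields $\rho_{n,i}\le e\tau$.

The differences $D_{k,i}=G_i-R_{k,i}$ obey the same recursion, with $D_{0,i}=0$ and $D_{k,0}=g$ for $k\ge1$. By orthogonality,
$$\E\|D_{k,i}\|_2^2=\E\|D_{k,i-1}\|_2^2-\E\|\Pi_iD_{k,i-1}\|_2^2+\E\|\Pi_iD_{k-1,i-1}\|_2^2.$$
Summing over $1\le k\le n$ and $1\le i\le m$, we get $\sum_i\E\|\Pi_iD_{n,i-1}\|_2^2\le n$. Since $G_{i-1}=D_{n,i-1}+R_{n,i-1}$, the sum in (4.2) is at most $2n+2m(e\tau)^2$.\fin

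The second lemma removes the hypotheses on the polynomial. Its last step is a Taylor expansion of the kind used in the invariance principle \cite{MOO}.

\begin{lem}
Let $h$ have degree at most $d$, and let $1\le r\le2$. There is a set $J$ of at most $\tau^{-2}$ variables such that the sum $g$ of the multi-affine terms of $h$ not involving $J$ satisfies
$$\|g\|_2\le Ce^{CK(2/r-1)}\|h\|_r+2^d\tau^K\|h\|_\infty.$$
\end{lem}

\noindent{\bf Proof:} Assume $\|h\|_r=1$, so that $\|h\|_2\le2^d$. Let $J$ consist of the $j$ with $\|\partial_jh\|_2^2>\tau$. Then $|J|\le d^24^d/\tau\le\tau^{-2}$. Set the variables of $J$ equal to $0$, which increases none of the norms.

Let $\omega_j=2e^{i\theta_j}$, where the $\theta_j$ are independent with density $(1+\cos\theta)/2\pi$. Then $\E\omega_j=1$, and $\E\omega_j^k=0$ for $k\ge2$. Thus $g(z)=\E h((\omega_jz_j)_j)$, which gives $\|g\|_\infty\le2^d\|h\|_\infty$.

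We may therefore assume that $\|g\|_2\ge\max(1,\tau^K\|g\|_\infty)$. Lemma 4.1 then applies to $\tilde g=g/\|g\|_2$. So for $T=e^{CK}$, the set where $|\tilde g|\le T$ carries at least half of $\E|\tilde g|^2$. Let $\psi=\tilde g/(1+|\tilde g|^2/T^2)$. Since $|\psi|\le\min(|\tilde g|,T)$,
$$\langle g,\psi\rangle\ge\|g\|_2/4,\qquad|\langle h,\psi\rangle|\le\|\psi\|_{r/(r-1)}\le T^{2/r-1}.$$

It remains to see that $\langle h-g,\psi\rangle=O(1)$. The map $x\mapsto x/(1+|x|^2/T^2)$ has real second derivative $O(1)$. Expanding it at the value of $\tilde g$ for $z_j=0$, we see that $\psi$ is a combination of $1,z_j,\bar z_j$, with coefficients independent of $z_j$, plus $O(|\partial_j\tilde g|^2)$. By (4.1), the part of $\psi$ whose frequencies have some exponent at least $2$ has squared norm $O(4^dd\tau)$. Only such frequencies occur in $h-g$, and $\|h-g\|_2\le2^d$.\fin

\begin{theo}
$S^*(N)\le\sqrt M\,e^{C\kappa}$. In particular, $c\sqrt M\le U(N)\le\sqrt M\,e^{C\kappa}$.
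\end{theo}

\noindent{\bf Proof:} Let $\|f\|_\infty\le1$ and $k=\lfloor\kappa\rfloor$. Given $y$, write $n=ml$, where $P^+(l)\le y$ and all prime factors of $m$ exceed $y$. Put $h_m=\sum_la_{ml}z^l$, so that $\|h_m\|_\infty\le1$. Let $\Omega(m)=j\ge1$, $r=2j/(j+1)$ and $q=j/(j-1)$. The exponent conjugate to $r$ is $2q$. Apply (2.1) in the variables $p>y$, and integrate in the others. Together with (2.2), this gives
$$\Big(\sum_{\Omega(m)=j}\|h_m\|_r^r\Big)^{1/r}\le C^j,\qquad\sum_l\frac{|a_{ml}|^2}{(1+1/j)^{\Omega(l)}}\le\|h_m\|_r^2.\eqno(4.4)$$

{\it Step 1: the extreme ranges.} First take $y=e^{3L}$, so that $j\le u$. By (4.4) and the classical bound $\sum_{l\le x}2^{\Omega(l)}\ll x\log^22x$,
$$\sum_l|a_{ml}|\ll\|h_m\|_r\sqrt{N/m}\,\log N.$$
Since $y^j\le m\le N$, the $\ell^{2q}$ norm of $(m^{-1/2})$ is at most $\sqrt{(1+\log N)/y}$. So the $n$ with $P^+(n)>e^{3L}$ contribute at most $e^{O(u)}\sqrt{N/y}\le\sqrt M$ to $\|f\|_W$.

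From now on, $P^+(n)\le e^{3L}$. For $L/3\le\sigma\le4L$, Lemma 2.1 shows that the number of such $n\le N$ with fewer than $k$ prime factors above $e^\sigma$ is
$$\ll\Psi_\sigma\Big(1+\sum_{p\le e^{3L}}p^{-\alpha_\sigma}\Big)^k\le\Psi_\sigma u^{Ck}.\eqno(4.5)$$
For $\sigma=\lceil L/3\rceil$ this is $o(M)$. By Parseval's identity, these $n$ also contribute at most $\sqrt M$.

For each integer $\sigma\in[L/3,3L]$, let $\mathcal N_\sigma$ be the set of the remaining $n$ whose $k$-th largest prime factor, with multiplicity, lies in $(e^\sigma,e^{\sigma+1}]$. We claim that, for $E\subset\mathcal N_\sigma$ and $\varepsilon=\min(1,|E|/\Psi_\sigma)$,
$$\sum_{n\in E}|a_n|\le e^{O(k)}\sqrt M\,(\varepsilon^{1/8}+u^{-2}).\eqno(4.6)$$

{\it Step 2: the sum over $l$.} Take $y=e^\sigma$ and $\alpha=\alpha_\sigma$. For $n\in\mathcal N_\sigma$ we have $k\le j\le3u$, and $m$ has fewer than $k$ prime factors above $ey$. Let $\mathcal M_j$ be the set of these $m$; it has at most $e^{3jL}$ elements. Put $b=\exp(\frac14u\log_2u)$. Lemma 2.1 d) gives
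$$\sum_{p\le b}p^{-\alpha}\ll\log u,\qquad\sum_{p\le y}p^{-\alpha}\ll u.$$
Let $\Omega'(l)$ and $\Omega''(l)$ count the prime factors of $l$ up to $b$ and above $b$. Each of $(3/2)^{\Omega'}$ and $(3/2)^\Omega$ is the convolution of $1$ with a nonnegative multiplicative function. So Lemma 2.1 a) and an Euler product give, for $x\ge1$ and with $P^+(l)\le y$,
$$\sum_{l\le N/x}(3/2)^{\Omega'(l)}\le u^C\Psi_\sigma x^{-\alpha},\qquad\sum_{l\le N/x}(3/2)^{\Omega(l)}\le e^{Cu}\Psi_\sigma x^{-\alpha}.\eqno(4.7)$$

Let $B$ be a large constant, $d=\lceil2Bu\rceil$, and
$$\tilde h_m=\sum_l\Big(1-\frac{\Omega''(l)}d\Big)_+(1+1/j)^{-\Omega'(l)/2}a_{ml}z^l.$$
We view $\tilde h_m$ as a polynomial of degree at most $d$ in the variables $p>b$, with values in $L^2$ of the variables $p\le b$. By (2.2) and the positivity of Fej\'er's kernel, $\|\tilde h_m\|_r\le\|h_m\|_r$ and $\|\tilde h_m\|_\infty\le1$.

Apply Lemma 4.2 with $\tau=b^{-1/4}$ and $K=\lceil20jL/\log b\rceil$. This is allowed because $u=o(\log b)$. We have $K(2/r-1)=K/j\ll k$ and $2^d\tau^K\le e^{-4jL}$. We obtain a set $J_m$ of at most $\sqrt b$ primes above $b$. Call $l$ {\it regular} if $\Omega''(l)\le Bu$, no prime of $J_m$ divides $l$, and no square of a prime above $b$ divides $l$. With $\beta_m=\|h_m\|_r+e^{-4jL}$, we get
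$$\sum_{l\text{ regular}}\frac{|a_{ml}|^2}{(1+1/j)^{\Omega'(l)}}\le e^{O(k)}\beta_m^2,\qquad\Big(\sum_{m\in\mathcal M_j}\beta_m^r\Big)^{1/r}\le C^j.\eqno(4.8)$$

Since $1+1/j\le6/5$, it follows from (4.7) that
\begin{align*}
\sum_{\substack{l\le N/m\\ \Omega'(l)>B\log u}}(1+1/j)^{\Omega'(l)}&\le u^C(4/5)^{B\log u}\,\Psi_\sigma m^{-\alpha},\\
\sum_{\substack{l\le N/m\\ l\text{ not regular}}}(1+1/j)^{\Omega(l)}&\le e^{Cu}\Big((4/5)^{Bu}+\sum_{p\in J_m}p^{-\alpha}+\sum_{p>b}p^{-2\alpha}\Big)\Psi_\sigma m^{-\alpha}.
\end{align*}
For a suitable $B$, both sums are at most $u^{-4}\Psi_\sigma m^{-\alpha}$. Let $E_m=\{l:ml\in E\}$. We use the Cauchy--Schwarz inequality, with (4.8) for the regular $l$ and with (4.4) for the others. As $(1+1/j)^{B\log u}=e^{O(k)}$, the result is
$$\sum_{l\in E_m}|a_{ml}|\le e^{O(k)}\beta_m\big(|E_m|^{1/2}+u^{-2}(\Psi_\sigma m^{-\alpha})^{1/2}\big).\eqno(4.9)$$

{\it Step 3: the sum over $m$.} Let $X_j$ and $Y_j$ be the $\ell^q(\mathcal M_j)$ norms of $(|E_m|)$ and $(\Psi_\sigma m^{-\alpha})$. By Lemma 2.1, $|E_m|\ll\Psi_\sigma m^{-\alpha}\le\Psi_\sigma y^{-\alpha j}$ and $\Psi_\sigma y^{-\alpha}\ll M$. Hence
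$$X_j\ll Y_j,\qquad X_j\ll M(|E|/\Psi_\sigma)^{1/q}.$$
Let $\theta$ be completely multiplicative with $\theta(p)=p^{-\alpha}(y/p)^{\alpha/(j-1)}$. Then $m^{-\alpha q}=y^{-\alpha q}\theta(m)$, so that $Y_j\ll M(\sum_{\mathcal M_j}\theta(m))^{1/q}$. We cut $m$ at $ey$.

The lower part has more than $j-k$ prime factors, and $\sum_{y<p\le ey}\theta(p)\ll1$. So the sum of $\theta$ over the possible lower parts is at most
$$j^{k-j}\prod_{y<p\le ey}(1-j\theta(p))^{-1}\le C^jj^{k-j}.$$
For the upper parts, the sum is at most $\min(e^{2\Theta},(1+\Theta)^k)$, where $\Theta=\sum_{ey<p\le e^{3L}}\theta(p)$. By Lemma 2.1 d), $\Theta\ll j$ if $j\le\sqrt u$, and $\Theta\le u^C$ always. In both cases the minimum is at most $C^j$.

Since $q\le2$, we obtain $Y_j\le MC^jj^{(k-j)/2}$. A geometric mean then gives $X_j\le M\varepsilon^{1/4}C^jj^{(k-j)/4}$. By (4.8), (4.9) and H\"older's inequality,
$$\sum_{n\in E}|a_n|\le e^{O(k)}\sqrt M\,(\varepsilon^{1/8}+u^{-2})\sum_{j\ge k}C^jj^{(k-j)/8}.$$
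The last sum is $e^{O(k)}$, and (4.6) is proved.

{\it Step 4: the sum over $\sigma$.} Let $x>0$, and let $E$ be the set of $n\in\bigcup\mathcal N_\sigma$ with $|a_n|\ge x$. Choose $\sigma_1$ so that each of the ranges $\sigma\le\sigma_1$ and $\sigma\ge\sigma_1$ contains at least half of $E$. By (4.5) and Lemma 2.1 b), $|E|/\Psi_\sigma\le u^{Ck}e^{-(\sigma-\sigma_1)/20}$ for $\sigma\ge\sigma_1$. Summing (4.6) for $E\cap\mathcal N_\sigma$ over these $\sigma$, we get
$$x|E|/2\le e^{O(k)}\sqrt M\,(k\log u+Lu^{-2})=e^{O(k)}\sqrt M.$$
With Step 1, this proves the theorem.\fin

The factor $e^{C\kappa}$ cannot be removed from the bound for $S^*(N)$. To show this, we multiply each of the largest prime variables by a product of about $\kappa$ Gaussian polynomials. The $L^1$ norm of such a product is much smaller than its $L^2$ norm. The coefficients are handled by second and fourth moments, as in the lower bound of \cite{PT}.

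\begin{theo}
$S^*(N)\ge\sqrt M\,e^{c\kappa}$.
\end{theo}

\noindent{\bf Proof (Probabilistic):} Let $y=e^L$, $\alpha=1-1/u$, $t=8u\log_2u$ and $k=\lfloor L/(25t)\rfloor\asymp\kappa$. Let $I$ be the set of primes in $(y,ye^k]$. Put $\mu=\sum_{p\in I}p^{-\alpha}\asymp k$ and $r=\lfloor\mu\rfloor$. The letter $w$ will run through the products of $r$ distinct primes of $I$. We have
$$Z:=\sum_ww^{-\alpha}\sim\mu^r/r!\gg e^\mu/\sqrt\mu.$$
Lemma 2.1 a) gives $\Psi_{L+k}\ll\Psi_L\prod_I(1-p^{-\alpha})^{-1}\ll e^\mu\Psi_L$. Hence, by Lemma 2.1 c),
$$Z\Psi_L\gg k^{-1/2}M\pi(ye^k).\eqno(4.10)$$

{\it Step 1: a random integer of almost constant size.} Let $m=\lfloor u^2\rfloor$ and $a=\lfloor ut\rfloor-m$. Let $\nu=\lceil3\log u\rceil$, so that $2^\nu\ge m$. Take $U_1,\dots,U_\nu$ independent and uniform in $\{1,\dots,m\}$. Put $\ell_i=a+U_i-U_{i+1}$, with $U_{\nu+1}=U_1$. Given these, choose independently a uniform prime $q_i$ in $(e^{(\ell_i-1)/u},e^{\ell_i/u}]$, and put $b=q_1\cdots q_\nu$. Note that $\sum\ell_i=\nu a$.

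Let $R=rk$, and let $B=b_1\cdots b_R$ be a product of independent copies of $b$. Since $R\nu\ll\log^3u$, we have
$$D/e\le B\le D,\qquad\text{where }D=e^{R\nu a/u}.$$
All the $q_i$ lie in $(e^{t-3u},e^t]$. The sum of $p^{-\alpha}$ over this range is $\asymp\Lambda:=ue^{t/u}/t$, and $\Lambda\ge\log^7u$. By (2.5), the interval from which a prime $p$ is drawn contains $\asymp\Lambda p^\alpha/m$ primes.

Any $j<\nu$ of the $\ell_i$ take given values with probability at most $m^{-j}$, since a proper set of edges of a cycle is a forest. For $j=\nu$ the probability is at most $m^{1-\nu}\le(2/m)^\nu$. Assigning the prime factors of an integer $d$ to the $R\nu$ positions, we get
$$\Prob(d\mid B)\le(CR\nu/\Lambda)^{\Omega(d)}d^{-\alpha}.$$
Let $B'=b'_1\cdots b'_R$ be an independent copy of $B$, and let $G=\gcd(B,B')$. Then
$$\E\,2^{\Omega(G)}G^\alpha\le\sum_d2^{\Omega(d)}d^\alpha\,\Prob(d\mid B)^2\le\exp(CR^2\nu^2/\Lambda)\ll1.\eqno(4.11)$$

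{\it Step 2: the polynomial.} Below, all the $g$'s are independent standard complex Gaussian variables. Let $A_w$ be the set of $n\le N/(wD)$ with $P^+(n)\le y$. By Lemma 2.1 a), $|A_w|\asymp\Psi_L(wD)^{-\alpha}$. For $p\in I$ and $1\le i\le k$, put
$$\gamma_{p,i}=\sum_n\sqrt{\Prob(b=n)}\,g_{p,i,n}z^n,\qquad\gamma_w=|A_w|^{-1/2}\sum_{n\in A_w}g_{w,n}z^n,$$
$$h_p=\prod_{i\le k}\gamma_{p,i},\qquad f=\sum_ww^{-\alpha/2}z^w\gamma_w\prod_{p\mid w}h_p=\sum_{n\le N}a_nz^n.$$
We have $\E\sum|a_n|^2=Z$.

Fix $w$, and let $v,v'$ be independent and uniform in $A_w$. By Wick's formula, the expected sum of the fourth powers of the moduli of the coefficients of $\gamma_w\prod_{p\mid w}h_p$ equals
$$2\sum_{J\subset\{1,\dots,R\}}\Prob\Big(vB=v'B',\ \prod_{i\in J}b_i=\prod_{i\in J}b_i'\Big).$$
The second condition forces $\nu|J|\le\Omega(G)$. So it holds for at most $(R+1)^{\Omega(G)/\nu}\le2^{\Omega(G)}$ sets $J$. Given the $b_i$ and $b_i'$, the first condition forces $B'/G$ to divide $v$, and then determines $v'$. Its probability is therefore
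$$\ll\Psi_L(wDB'/G)^{-\alpha}|A_w|^{-2}\ll(wG)^\alpha/\Psi_L.$$
By (4.11), $\E\sum|a_n|^4\ll Z/\Psi_L$. For every $x>0$ we have $\sum|a_n|^2\le2x\|f\|_*+x^{-2}\sum|a_n|^4$. Taking $x=C\Psi_L^{-1/2}$ with $C$ large, we get
$$\E\|f\|_*\gg Z\sqrt{\Psi_L}.\eqno(4.12)$$

{\it Step 3: the factors $h_p$.} Put $x_p(z)=p^{-\alpha/2}h_p(z)$. We claim that, with probability at least $1-1/N$, for every $z$,
$$\sum_{p\in I}|x_p|^2\le(1+1/r)\mu,\qquad\sum_{p\in I}|x_p|\le2(0.9)^k\sum_{p\in I}p^{-\alpha/2}.\eqno(4.13)$$
Let $Y=e^t$. The $\gamma_{p,i}$ have degree $\nu$ and involve at most $Y$ variables in all. At a fixed $z$ they are independent standard Gaussian variables. Using a net, we see that they are all bounded by $Y$, except with probability at most $k|I|(C\nu)^Ye^{-Y^2/4}\le1/(2N)$. Then $\|h_p\|_\infty\le H:=y^{1/25}$.

At a fixed $z$, we have $\E|h_p|^2=1$ and $\E|h_p|=(\sqrt\pi/2)^k\le(0.9)^k$. For $j=1,2$, consider the average of the independent variables $\min(|h_p(z)|,H)^j$, with weights proportional to $p^{-j\alpha/2}$. Each weight is $y^{-1+o(1)}$. By Hoeffding's inequality, this average exceeds its mean by $y^{-1/10}$ with probability at most $\exp(-\sqrt y)$. Take a union bound over a net of mesh $1/y$, which has at most $(Cy)^Y$ points, and use Bernstein's inequality between its points. This proves the claim.

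{\it Step 4: the supremum.} Condition on polynomials $h_p$ satisfying (4.13), and fix the variables $z_p$ with $p\le y$. Then
$$f=\sum_w\gamma_w\prod_{p\mid w}\zeta_p,\qquad\zeta_p=z_px_p,$$
where the $\gamma_w$ are independent standard Gaussian variables. This is a Gaussian process indexed by $(z_p)_{p\in I}$. Its variance is at most $|\zeta|^{2r}/r!\ll Z$. The variance of an increment is at most
$$|\zeta^{\otimes r}-\zeta'^{\otimes r}|^2/r!\le r^2|\zeta|^{2r-2}|\zeta-\zeta'|^2/r!\ll r^2(Z/\mu)|\zeta-\zeta'|^2.$$
By homogeneity, $\sup|f|=\sup\Re f$. The Sudakov--Fernique inequality says that larger increments give a larger expected supremum (see \cite{LT}). Comparing with the process $\Re\sum g_p\zeta_p$, we find that the mean of $\sup|f|$ is
$$\ll r\sqrt{Z/\mu}\,\sum|x_p|\ll r(0.9)^k\sqrt{Z\pi(ye^k)}.$$
By Gaussian concentration, this supremum exceeds its mean by $x\sqrt Z$ with probability at most $e^{-cx^2}$.

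The variables $p\le y$ may be restricted to a net of $(C\log N)^{\pi(y)}$ points, at the cost of a factor $2$. Since $\|f\|_\infty\le\sqrt N\|f\|_2$, the event where (4.13) fails contributes at most $\sqrt Z$ to $\E\|f\|_\infty$. Altogether,
$$\E\|f\|_\infty\ll r(0.9)^k\sqrt{Z\pi(ye^k)}+\sqrt{Z\pi(y)\log_2N}\ll k(0.9)^k\sqrt{Z\pi(ye^k)}.$$
Finally, $\E\|f\|_*\le S^*(N)\,\E\|f\|_\infty$. With (4.10) and (4.12), this gives
$$S^*(N)\gg k^{-5/4}(10/9)^k\sqrt M,$$
and the theorem follows.\fin

\noindent{\bf Remark:} Theorem 3.1 rules out the possibility, mentioned in \cite{MQ}, that the constant $1$ in (1.1) is optimal for squarefree spectra. Two points are not settled here. The polynomials of Theorem 4.2 do not have coefficients of equal modulus, so we do not know whether $U(N)\ll\sqrt M$. Also, (1.3) determines $S(N)$ itself only up to a factor $(\log N)^{1+o(1)}$.

\end{document}
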